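\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tp}{{\rm top}}

\begin{document}

\title{The Khavinson--Shapiro problem for elliptic systems\\ and powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded domains on which the Dirichlet problem with polynomial data always has a polynomial solution. For every homogeneous strongly elliptic system with constant coefficients in the plane, we prove that such a domain is an ellipse. This extends the recently proved planar Khavinson--Shapiro conjecture from the Laplacian to systems of any size and order.

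We also decide whether surjectivity of $q\mapsto\Delta^k(\psi q)$, for a real polynomial $\psi$, forces $\deg\psi\leq 2k$ in general. Lundberg and Render proved this under an additional bound on degrees. Without that bound, we show that it is true in the plane for $k\leq2$ and false in every dimension $n\geq 2$ for $k\geq12$.

Finally, in any dimension, a domain other than an ellipsoid admits polynomial solutions of the Lam\'e system for all polynomial data for at most countably many Poisson ratios.
\end{abstract}

\section{Introduction}

On an ellipsoid, the harmonic extension of a polynomial is a polynomial. The polynomial form of the conjecture of Khavinson and Shapiro \cite{KS} states that no other bounded domain in $\R^n$ has this property. Its algebraic counterpart, which goes back to Chamberland and Siegel \cite{CS}, states that if $\psi$ is a real polynomial and $q\mapsto\Delta(\psi q)$ is surjective on polynomials, then $\deg\psi\leq2$. Both statements have recently been proved for $n=2$. Shao and Zhan \cite{SZ} treated domains bounded by finitely many disjoint Jordan curves. Arbitrary bounded planar domains were treated by Lundberg and Render \cite{LR26} and by Ando, Kang, Miyanishi and Putinar \cite{AKMP}, who also obtained the algebraic statement.

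Polynomial solvability on ellipsoids is not special to the Laplacian. It holds for every homogeneous strongly elliptic system with constant coefficients, for instance for anisotropic elastic bodies and plates, and one can ask for a converse in each case. These questions lead to a common algebraic problem:

\begin{quote}
Let $P$ be a homogeneous system of order $r$ with constant coefficients, and let $\psi$ be a polynomial. Suppose that every vector-valued polynomial $f$ can be written as
\[
f=\psi q+u,\qquad Pu=0,
\]
with polynomials $q$ and $u$. Does it follow that $\deg\psi\leq r$?
\end{quote}

The difficulty is that $\psi q$ and $u$ can have much larger degree than $f$, so that one cannot simply count dimensions. Render \cite{R08} excluded such cancellations by positivity assumptions on the leading form of $\psi$. For $P=\Delta^k$ and real $\psi$, Lundberg and Render \cite{LR11} obtained a positive answer under the hypothesis that $\deg q\leq\deg f+C$ with a fixed $C$. For $k=1$, removing this hypothesis is exactly the Chamberland--Siegel conjecture. The planar proofs in \cite{SZ,LR26} control the cancellations by extracting approximate roots of holomorphic polynomials. They rely on the multiplication of holomorphic functions and on the explicit form of the divisors of harmonic polynomials, neither of which is available for a general system.

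\medskip
Our method requires no control of the cancellations. As in \cite{SZ}, we expand polynomials along the branches at infinity of the curve $\psi=0$. Restriction of solutions to the curve then becomes a matrix over a Noetherian ring of series in a shift operator. If this matrix has more rows than columns, its rows satisfy a linear relation, and the relation yields infinitely many obstructions to solvability. We obtain a positive answer in two variables for every system $P$, provided that the leading form of $\psi$ has no multiple characteristic factor (Theorem~\ref{thm:core}). This is enough to solve the planar Khavinson--Shapiro problem for all homogeneous strongly elliptic systems with constant coefficients, with no assumption on the boundary (Theorem~\ref{thm:ellipse}).

For complex $\psi$, some condition on characteristic factors is clearly needed, as $P=\Delta$ and $\psi=\bar z-z^3$ show. One might expect reality of $\psi$ to be a substitute for it, as it is for the planar Laplacian. We show that this is false. For suitable constants $c_1,c_2$, the real polynomial
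\[
\psi=\operatorname{Im}(z^5)\,|\bar z^5-c_1z|^2\,|\bar z^5-c_2z|^2
\]
has degree $25$, and $q\mapsto\Delta^{12}(\psi q)$ is surjective (Theorem~\ref{thm:counter}). The degree hypothesis in \cite{LR11} therefore cannot be removed in general.

In higher dimensions we prove the Khavinson--Shapiro statement for isotropic elasticity, up to a countable set of Poisson ratios (Theorem~\ref{thm:lame}). We do not prove the conjecture for the Laplacian in dimension $n\geq3$.

\medskip
Section~\ref{sec:prelim} collects the facts on Fischer operators which reduce the Dirichlet problem to algebra. In Section~\ref{sec:main} we construct the obstructions and apply them to planar elliptic systems. Section~\ref{sec:poly} deals with powers of the Laplacian and contains the counterexample. Section~\ref{sec:lame}, which uses only Section~\ref{sec:prelim}, treats the Lam\'e system in $\R^n$. The remaining questions are listed in Section~\ref{sec:outlook}.

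\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We fix $n\geq2$ and write $\cP=\C[x_1,\dots,x_n]$. The homogeneous part of highest degree of a nonzero polynomial $\psi$ is its \emph{leading form} $\psi_\tp$. A domain is a nonempty connected open set. Ellipses and ellipsoids are understood to be solid and open.

By a \emph{system of order $r\geq 1$} we mean an $m\times m$ matrix $P(\xi)$ of complex homogeneous polynomials of degree $r$ with $\det P\not\equiv0$. We also write $P$ for the operator $P(\partial)$ on $\cP^m$, and $\Ker P$ for its kernel. The kernel is spanned by its homogeneous elements. A system of order $2k$ is \emph{strongly elliptic} if
\[
\operatorname{Re}\langle P(\xi)\eta,\eta\rangle>0,\qquad \xi\in\R^n\setminus\{0\},\quad\eta\in\C^m\setminus\{0\}.
\]

\subsection{Fischer operators}

For a nonzero $\psi\in\cP$, the \emph{Fischer operator} is
\[
F_{P,\psi}:\cP^m\to\cP^m,\qquad F_{P,\psi}\,q=P(\psi q).
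\]
The scalar operator $(\det P)(\partial)$ is surjective on $\cP$, since in each degree it is the transpose of multiplication by $\det P$. By Cramer's rule $P$ is surjective on $\cP^m$. It therefore induces an isomorphism
\begin{equation}\label{eq:coker}
\cP^m/(\Ker P+\psi\cP^m)\cong\Coker F_{P,\psi}.
\end{equation}

The next two lemmas are standard; compare \cite{Fischer,KS,R08}. The first covers the case in which no cancellation occurs.

\begin{lemma}\label{lem:count}
Let $P$ have order $r$, and let $\deg\psi>r$. If no nonzero element of $\Ker P$ is divisible by $\psi_\tp$, then $\Coker F_{P,\psi}$ is infinite dimensional.
\end{lemma}
\begin{proof}
By assumption, $\deg F_{P,\psi}\,q=\deg q+\deg\psi-r>\deg q$ for $q\neq0$. An element of the range of degree at most $N$ is thus the image of a polynomial of degree at most $N-1$. Hence $\dim\Coker F_{P,\psi}$ is at least the dimension of the space of homogeneous polynomials of degree $N$, for every $N$. These dimensions are unbounded because $n\geq2$.
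\end{proof}

\begin{lemma}\label{lem:ellipsoid}
Let $P$ be strongly elliptic of order $2k$, and let $Q$ be a positive definite real quadratic form. Then $F_{P,(1-Q)^k}$ is bijective, and no nonzero element of $\Ker P$ is divisible by $Q^k$.
\end{lemma}
\begin{proof}
Suppose that $u=(1-Q)^kq$ lies in $\Ker P$. Let $v$ equal $u$ on $E=\{Q<1\}$ and $0$ elsewhere. Then $v\in H^k(\R^n)^m$. Integration by parts and Plancherel's formula give
\[
0=(-1)^k\int_E\langle Pu,u\rangle\,dx=\int_{\R^n}\langle P(\xi)\hat v(\xi),\hat v(\xi)\rangle\,d\xi .
\]
Hence $v=0$, and $F_{P,(1-Q)^k}$ is injective. For each $N$ it preserves the finite dimensional space of polynomials of degree at most $N$, so it is bijective there. The map which it induces on homogeneous polynomials of degree $N$ is then bijective too. This map is $g\mapsto(-1)^kP(Q^kg)$, which proves the second claim.
\end{proof}

\subsection{The Dirichlet problem}

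\begin{definition}
Let $P$ be strongly elliptic of order $2k$. A bounded domain $\Omega\subset\R^n$ has \emph{property (KS) for $P$} if for every $f\in\cP^m$ there is $u\in\Ker P$ such that
\[
\partial^\alpha u=\partial^\alpha f\quad\mbox{on }\partial\Omega,\qquad|\alpha|<k.
\]
\end{definition}

By Lemma~\ref{lem:ellipsoid} and (\ref{eq:coker}), ellipsoids have this property. For the converse we use the following remark. If $\psi$ is square-free, then
\begin{equation}\label{eq:div}
\psi\mid\partial^\alpha f\ \mbox{ for all }|\alpha|<k\quad\Longrightarrow\quad\psi^k\mid f.
\end{equation}
Indeed, if $f=\psi^jg$ with $j<k$, then $\partial_a^jf\equiv j!\,(\partial_a\psi)^jg$ modulo $\psi$. No irreducible factor of $\psi$ divides all the $\partial_a\psi$, so $\psi\mid g$.

For the Laplacian, the following reduction is due to Render \cite{R16} and Lundberg and Render \cite{LR26}.

\begin{lemma}\label{lem:reduction}
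Let $\Omega$ have property (KS) for a strongly elliptic system $P$ of order $2k$. There is a real square-free polynomial $\psi$, depending only on $\Omega$, such that:
\begin{enumerate}
\item $\{x\in\R^n:\psi(x)\neq0\}$ has a bounded connected component;
\item $F_{P,\psi^k}$ is surjective;
\item if $\deg\psi\leq2$, then $\Omega$ is an ellipsoid.
\end{enumerate}
\end{lemma}
\begin{proof}
A datum $f$ with $Pf\neq0$ gives a nonzero polynomial $f-u$ vanishing on $\partial\Omega$. Thus the Zariski closure $Z$ of $\partial\Omega$ is a proper subvariety of $\C^n$. It is stable under complex conjugation. Let $\psi$ be a real square-free equation for the union of its components of dimension $n-1$, with $\psi=1$ if there are none. Let $Z'$ be the set of real points of the other components. A polynomial vanishing on $\partial\Omega$ is divisible by $\psi$. Hence (\ref{eq:div}) gives $\psi^k\mid f-u$ for every datum $f$ and corresponding solution $u$. This proves 2.

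The real algebraic set $Z'$ has dimension at most $n-2$. Consequently, for each component $D$ of $\{\psi\neq0\}$, the set $D\setminus Z'$ is connected and dense in $D$. It does not meet $\partial\Omega$, so it is contained in $\Omega$ or disjoint from $\Omega$. Since $\Omega$ is open and nonempty, the first case occurs for some $D$. This $D$ is bounded, which proves 1.

Now let $\deg\psi\leq2$. Since $\psi$ has a local extremum in $D$, its quadratic part is semidefinite. It is definite, for otherwise $D$ would contain a line. Thus $D$ is an ellipsoid with boundary $\{\psi=0\}$. Its exterior is an unbounded component of $\{\psi\neq0\}$ and therefore does not meet $\Omega$. We obtain $D\setminus Z'\subset\Omega\subset D$.

Suppose that $x_0\in D\setminus\Omega$. Then $x_0\in\partial\Omega$. The solution $u$ for the datum $f=(\psi^k,0,\dots,0)$ is divisible by $\psi^k$, so $u=0$ by Lemma~\ref{lem:ellipsoid}. This contradicts $u(x_0)=f(x_0)\neq0$. Hence $\Omega=D$.
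\end{proof}

\section{Fischer operators in two variables}\label{sec:main}

In this section $n=2$, and $P$ is an arbitrary $m\times m$ system of order $r$. A nonzero complex linear form $\ell$ is \emph{characteristic} if $\det P(\nabla\ell)=0$.

\begin{definition}
Write $\psi_\tp$ as a product of powers of pairwise non-proportional complex linear forms, and delete those powers $\ell^a$ for which $\ell$ is characteristic and $a\geq2$. The degree of the remaining product is the \emph{regular degree} of $\psi$ with respect to $P$.
\end{definition}

\subsection{Series in the shift operator}

Let $\Lambda$ be a finite subset of $\C\setminus\{0\}$. We denote by $\cE_\Lambda$ the unital algebra of functions $\Z\to\C$ generated by $\nu\mapsto\nu$ and by $\nu\mapsto\lambda^\nu$, $\lambda\in\Lambda$. It is commutative and finitely generated, hence Noetherian. The shift $(\sigma a)(\nu)=a(\nu+1)$ is an automorphism of $\cE_\Lambda$.

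Every element of $\cE_\Lambda$ satisfies a linear recurrence with constant coefficients which can be solved both forwards and backwards. A nonzero element is therefore nonzero at infinitely many positive integers.

The next lemma combines two classical facts of ring theory: the Hilbert basis theorem for skew power series, and the strong rank condition for Noetherian rings, see \cite{MR,Lam}. We include the arguments.

\begin{lemma}\label{lem:relation}
Let $R_0,R_1,\dots$ be $p\times q$ matrices over $\cE_\Lambda$, with $p>q$. There are row vectors $L_0,L_1,\dots\in\cE_\Lambda^p$ such that $L_0\neq0$ and
\begin{equation}\label{eq:relation}
\sum_{i=0}^jL_i(\nu)R_{j-i}(\nu+i)=0,\qquad j\geq0,\quad\nu\in\Z.
\end{equation}
\end{lemma}
\begin{proof}
Let $\cR$ be the ring of formal series $\sum_{j\geq0}a_jS^j$, $a_j\in\cE_\Lambda$, with the rule $Sa=\sigma(a)S$. Since $\sigma$ is invertible, the coefficients can also be written to the right of the powers of $S$.

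We check that $\cR$ is left Noetherian. For a left ideal $I$, let $I_j$ be the set of $a\in\cE_\Lambda$ such that $I$ contains a series $S^ja+O(S^{j+1})$. The sets $I_j$ form an increasing chain of ideals of $\cE_\Lambda$, which is constant from some index $j_0$ on. Choose finitely many elements of $I$ representing generators of $I_0,\dots,I_{j_0}$. By subtracting left multiples of these, we can cancel the terms of any element of $I$ one after another. The multipliers used at an order $j\geq j_0$ are $O(S^{j-j_0})$, so their sums converge in $\cR$. Hence the chosen elements generate $I$.

Put $R=\sum_jR_jS^j$. The homomorphism of left modules
\[
\cR^p\to\cR^q,\qquad L\mapsto LR,
\]
is not injective. Otherwise $\cR^q$ would contain a copy of $\cR^q\oplus\cR$. By iteration it would contain an infinite direct sum of nonzero submodules, which is impossible in a Noetherian module.

Take $L\neq0$ with $LR=0$. Left multiplication by $S$ is injective, so we can cancel a power of $S$ and assume that $L=\sum_iL_iS^i$ with $L_0\neq0$. The left side of (\ref{eq:relation}) is the coefficient of $S^j$ in $LR$.
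\end{proof}

No element of $\cE_\Lambda$ is inverted in this proof. The relation (\ref{eq:relation}) is thus valid also at the integers $\nu$ where the rank of $R_0(\nu)$ drops. In the application these are degrees in which cancellations can occur.

\subsection{Expansion of solutions at infinity}

Let $\psi$ have degree $d$ and regular degree $e\geq1$. After a linear change of variables, we may assume that the coordinates $(x,y)$ satisfy
\[
\det P(0,1)\neq0,\qquad\psi_\tp(0,1)\neq0.
\]
Write $P=\sum_{j=0}^rP_j\partial_x^{r-j}\partial_y^j$, so that $P_r$ is invertible. For $c=(c_0,\dots,c_{r-1})\in(\C^m)^r$ put
\[
\Pi c=c_0,\qquad Tc=\Big(c_1,\dots,c_{r-1},-P_r^{-1}\sum_{j<r}P_jc_j\Big).
\]
Then $\Pi T^jc=c_j$ for $j<r$, and $\sum_{j=0}^rP_j\Pi T^j=0$. An eigenvector of $T$ with eigenvalue $\tau$ has $c_j=\tau^jc_0$, and so $\det P(1,\tau)=0$.

\begin{lemma}\label{lem:solutions}
Every homogeneous element of $\Ker P$ of degree $N$ has the form
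\[
u_{N,c}=\Pi(x+yT)^Nc,\qquad c\in\C^{mr}.
\]
\end{lemma}
\begin{proof}
The identity $\sum_jP_j\Pi T^j=0$ gives $Pu_{N,c}=0$. For $j\leq\min(N,r-1)$ we have
\[
\partial_y^ju_{N,c}(x,0)=\frac{N!}{(N-j)!}\,x^{N-j}c_j .
\]
Thus all Cauchy data on $y=0$ of homogeneous polynomials of degree $N$ occur. Since $P_r$ is invertible, a polynomial solution is determined by its Cauchy data.
\end{proof}

\begin{lemma}\label{lem:expansion}
There are linear maps $\gamma_\nu:\cP^m\to\C^{me}$, $\nu\geq0$, a finite set $\Lambda\subset\C\setminus\{0\}$, and $me\times mr$ matrices $R_j$ over $\cE_\Lambda$, $j\geq0$, with the following properties:
\begin{enumerate}
\item $\gamma_\nu$ vanishes on $\psi\cP^m$ and on polynomials of degree less than $\nu$;
\item for $\nu\geq e-1$, it maps the homogeneous polynomials of degree $\nu$ onto $\C^{me}$;
\item for $\nu\geq mr$ and $j\geq0$, one has $\gamma_\nu(u_{\nu+j,c})=R_j(\nu)c$.
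\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial $\Psi(s,t)=s^d\psi(1/s,t/s)$ has degree $d$ in $t$, with a nonzero constant leading coefficient, and $\Psi(0,t)=\psi_\tp(1,t)$. By Hensel's lemma, a root $a$ of $\psi_\tp(1,t)$ of multiplicity $e_a$ gives a monic factor $G_a\in\C[[s]][t]$ of $\Psi$ with $G_a(0,t)=(t-a)^{e_a}$. We keep those roots $a$ for which $y-ax$ is counted in the regular degree, and let $G$ be the product of the corresponding $G_a$. Then
\[
\cB=\C[[s]][t]/(G)=\prod_a\cB_a,\qquad\cB_a=\C[[s]][t]/(G_a),
\]
is a free $\C[[s]]$-module with basis $1,t,\dots,t^{e-1}$.

The substitution $x=1/s$, $y=t/s$ is a homomorphism $\cP\to\cB[1/s]$ which annihilates $\psi$. For $f\in\cP^m$, let $\gamma_\nu(f)$ be the list of coefficients of $s^{-\nu}t^i$, $0\leq i<e$, in the images of the components of $f$. Property 1 is immediate. Property 2 holds because $x^{\nu-i}y^i$ is mapped to $s^{-\nu}t^i$.

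Let $N=\nu+j$ with $\nu\geq mr$. The vector $\gamma_\nu(u_{N,c})$ consists of the coefficients of $s^j$ in $\Pi(1+tT)^Nc$. Let $\pi_\tau$ be the projections onto the generalized eigenspaces of $T$. Then
\begin{equation}\label{eq:jordan}
(1+tT)^N=\sum_\tau\sum_{i=0}^{mr-1}\binom Ni(1+t\tau)^{N-i}\,t^i\,(T-\tau)^i\pi_\tau .
\end{equation}
We examine each term in each factor $\cB_a$.

Suppose first that $\lambda=1+a\tau\neq0$. In the finite dimensional algebra $\cB_a/s^{j+1}\cB_a$, the element $1+t\tau-\lambda$ is nilpotent. Modulo $s^{j+1}$, the term in (\ref{eq:jordan}) is therefore $\lambda^N$ times a polynomial in $N$.

Suppose next that $1+a\tau=0$. Then $y-ax=-a(x+\tau y)$ is characteristic. Since we kept $a$, we have $e_a=1$. Thus $\cB_a=\C[[s]]$ and $1+t\tau\in s\cB_a$. The term is divisible by $s^{N-i}$, and $N-i\geq j+1$, so it does not contribute.

This proves 3, with $\Lambda$ the set of nonzero numbers $1+a\tau$.
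\end{proof}

\subsection{The degree bound}

We can now construct linear functionals which annihilate both the solutions of $P$ and the multiples of $\psi$.

\begin{theorem}\label{thm:core}
Let $P$ be a system of order $r$ in two variables, and let $\psi$ be a nonzero complex polynomial. If the regular degree of $\psi$ is greater than $r$, then $\Coker F_{P,\psi}$ is infinite dimensional.

In particular, if $\psi_\tp$ has no multiple characteristic factor and $F_{P,\psi}$ is surjective, then $\deg\psi\leq r$.
\end{theorem}
\begin{proof}
Since $me>mr$, Lemma~\ref{lem:relation} applies to the matrices of Lemma~\ref{lem:expansion}. For $\nu\geq\max(mr,e-1)$ define
\[
\omega_\nu(f)=\sum_{i\geq0}L_i(\nu)\,\gamma_{\nu+i}(f),\qquad f\in\cP^m.
\]
The sum is finite for each $f$. The functional $\omega_\nu$ vanishes on $\psi\cP^m$ and on polynomials of degree less than $\nu$. For $j\geq0$,
\[
\omega_\nu(u_{\nu+j,c})=\sum_{i=0}^jL_i(\nu)R_{j-i}(\nu+i)\,c=0 .
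\]
By Lemma~\ref{lem:solutions}, $\omega_\nu$ vanishes on $\Ker P$.

There are infinitely many such $\nu$ with $L_0(\nu)\neq0$. For each of them, $\omega_\nu$ is nonzero on the homogeneous polynomials of degree $\nu$, where it equals $L_0(\nu)\gamma_\nu$. Since it vanishes in lower degrees, these functionals are linearly independent. The theorem follows from (\ref{eq:coker}).
\end{proof}

\subsection{Application --- elliptic systems in the plane}

For a Dirichlet problem, Theorem~\ref{thm:core} and Lemma~\ref{lem:count} together cover all leading forms.

\begin{theorem}\label{thm:ellipse}
Let $P$ be a strongly elliptic system of order $2k$ in $\R^2$, of any size. A bounded domain $\Omega\subset\R^2$ has property (KS) for $P$ if and only if it is an ellipse.
\end{theorem}
\begin{proof}
We have seen that ellipses have the property. Conversely, let $\psi$ be the polynomial of Lemma~\ref{lem:reduction}, so that $F_{P,\psi^k}$ is surjective.

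If all linear factors of $\psi_\tp$ are real, up to constant multiples, then none is characteristic, by ellipticity. Theorem~\ref{thm:core} applied to $\psi^k$ gives $k\deg\psi\leq2k$.

Otherwise, a non-real factor and its conjugate give a positive definite quadratic form $Q$ dividing $\psi_\tp$. By Lemma~\ref{lem:ellipsoid}, no nonzero element of $\Ker P$ is divisible by $\psi_\tp^k$. Now Lemma~\ref{lem:count} gives $k\deg\psi\leq2k$.

In both cases $\deg\psi\leq2$, and $\Omega$ is an ellipse.
\end{proof}

\section{Powers of the Laplacian}\label{sec:poly}

In the plane we use $z=x+iy$ and $w=x-iy$ as independent variables. Then $\Delta=4\partial_z\partial_w$, the characteristic forms are the multiples of $z$ and $w$, and
\[
\cH^k:=\Ker\Delta^k=\operatorname{span}\{z^aw^b:\min(a,b)<k\}.
\]
For real $\psi$, the operator $F_{\Delta^k,\psi}$ is surjective on real polynomials if and only if it is surjective on complex ones.

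\subsection{Bounds without a degree hypothesis}

\begin{corollary}\label{cor:poly}
Let $\psi\in\R[x,y]$ be nonzero, and suppose that $\Coker F_{\Delta^k,\psi}$ is finite dimensional. Let $(x^2+y^2)^h$ be the highest power of $x^2+y^2$ dividing $\psi_\tp$. Then:
\begin{enumerate}
\item $\deg\psi\leq2k$ if $h\leq1$ or $h\geq k$, and in particular whenever $k\leq2$;
\item $\deg\psi\leq2k+2h\leq4k-2$ in the remaining cases.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $\psi$ is real, $z$ and $w$ both have multiplicity $h$ in $\psi_\tp$. If $h\geq k$, no nonzero element of $\cH^k$ is divisible by $\psi_\tp$, and Lemma~\ref{lem:count} applies. Otherwise we use Theorem~\ref{thm:core}. The regular degree is $\deg\psi$ for $h\leq1$ and $\deg\psi-2h$ for $h\geq2$.
\end{proof}

For $k=1$ this recovers the planar Chamberland--Siegel conjecture proved in \cite{AKMP}.

\subsection{A counterexample}

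In the range $2\leq h<k$, the bound $2k$ can fail. Choose $c_1,c_2\in\C$ whose four real and imaginary parts are algebraically independent over $\mathbb Q$. Then $c_1,c_2,\bar c_1,\bar c_2$ are algebraically independent as well. Put
\[
A=(w^5-c_1z)(w^5-c_2z),\qquad B=(z^5-\bar c_1w)(z^5-\bar c_2w).
\]
Let $J$ be the ideal generated by $z^5-w^5$, and consider the vector space
\[
V=\{q\in\C[z,w]:\ ABq\in\cH^{12}\}.
\]
Our aim is to prove that $V+J=\C[z,w]$.

The leading form of $AB$ is $(zw)^{10}$. By induction on the degree, every polynomial $f$ can therefore be written as
\begin{equation}\label{eq:division}
f=ABq+g,\qquad g\in\cH^{10},\quad\deg q\leq\deg f-20 .
\end{equation}

\begin{lemma}\label{lem:leading}
If $\min(a,b)\leq1$, then $V$ contains a polynomial with leading form $z^aw^b$.
\end{lemma}
\begin{proof}
Apply (\ref{eq:division}) to $f=\big((zw)^{10}-AB\big)z^aw^b$. We obtain $\deg q<a+b$ and
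\[
AB\,(z^aw^b+q)=z^{a+10}w^{b+10}-g\in\cH^{12}.\qedhere
\]
\end{proof}

The remaining elements of $V+J$ come from cancellations between polynomials of much higher degree. Write
\[
E_N(u,v)=\sum_{a=0}^Nu^av^{N-a}=\frac{v^{N+1}-u^{N+1}}{v-u}.
\]

\begin{lemma}\label{lem:cancel}
For $i,j\in\{1,2\}$ and $N\geq4$, one has $E_N(c_iz,\bar c_jw)\in V+J$.
\end{lemma}
\begin{proof}
Put $\alpha=c_i$, $\beta=\bar c_j$, $u=\alpha z$, $v=\beta w$ and $p=N-4$.

Let $\Phi(\zeta,z)$ be a polynomial of degree at most $4$ in its second variable. We claim that the polynomial
\[
q_1=\frac{\Phi(z^5,z)-\Phi(v,z)}{z^5-v}
\]
belongs to $V$. Write $B=(z^5-v)B'$. Then
\[
ABq_1=AB'\,\Phi(z^5,z)-AB'\,\Phi(v,z).
\]
The first term has degree at most $10+1=11$ in $w$. The second has degree at most $2+5+4=11$ in $z$. Both lie in $\cH^{12}$, which proves the claim. In the same way,
\[
q_2=\frac{\Theta(w^5,w)-\Theta(u,w)}{w^5-u}
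\]
belongs to $V$ if $\Theta(\zeta,w)$ has degree at most $4$ in its second variable. We choose
\[
\Phi(\zeta,z)=\zeta^p(\zeta^5-\beta^5\zeta)E_4(\zeta,\alpha z),\qquad
\Theta(\zeta,w)=\zeta^p(\zeta^5-\alpha^5\zeta)E_4(\zeta,\beta w).
\]

The rest of the computation takes place in $\C[z,w]/J$. Let $X$ be the common class of $z^5$ and $w^5$, so that $u^5=\alpha^5X$ and $v^5=\beta^5X$. The elements $X-u$, $X-v$ and $v-u$ are not zero divisors, since none vanishes identically on any of the five lines $z^5=w^5$. For $v-u$ this uses $\alpha^5\neq\beta^5$. We have
\begin{align*}
\Phi(X,z)&=X^p(X^5-v^5)E_4(X,u)=(X-v)\,X^pE_4(X,u)E_4(X,v),\\
\Phi(v,z)&=v^p(v^5-\beta^5v)E_4(u,v)=(X-v)\,\beta^5v^pE_4(u,v).
\end{align*}
Together with the corresponding formulas for $\Theta$, this gives
\begin{align*}
q_1&=X^pE_4(X,u)E_4(X,v)-\beta^5v^pE_4(u,v),\\
q_2&=X^pE_4(X,u)E_4(X,v)-\alpha^5u^pE_4(u,v).
\end{align*}
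Since $(v-u)E_4(u,v)=(\beta^5-\alpha^5)X$, it follows that
\[
(v-u)(q_2-q_1)=(\beta^5-\alpha^5)X\,(\beta^5v^p-\alpha^5u^p)=(\beta^5-\alpha^5)(v^{p+5}-u^{p+5}).
\]
Hence $q_2-q_1=(\beta^5-\alpha^5)E_N(u,v)$ modulo $J$.
\end{proof}

\begin{theorem}\label{thm:counter}
For every $n\geq2$ and $k\geq12$ there is a real polynomial $\psi$ on $\R^n$ of degree $2k+1$ such that $F_{\Delta^k,\psi}$ is surjective. With $z=x_1+ix_2$ one can take
\[
\psi=|z|^{2k-24}\operatorname{Im}(z^5)\,|\bar z^5-c_1z|^2\,|\bar z^5-c_2z|^2 .
\]
\end{theorem}
\begin{proof}
Let first $n=2$ and $k=12$, so that $2i\psi=(z^5-w^5)AB$. We show by induction on $N$ that $V+J$ contains all homogeneous polynomials of degree $N$. By Lemma~\ref{lem:leading} and the induction hypothesis, it contains the monomials $z^aw^b$ of degree $N$ with $\min(a,b)\leq1$. This settles the case $N\leq3$.

Let $N\geq4$. Modulo $J$, the class of $z^aw^{N-a}$ depends only on $a$ modulo $5$, and the five classes form a basis of the part of $\C[z,w]/J$ of degree $N$. The classes with $a=0,1$ have already been obtained. The other three coordinates of $E_N(\rho z,w)$ are
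\[
e_l(\rho)=\sum_{\substack{0\leq a\leq N\\ a\equiv l\ ({\rm mod}\ 5)}}\rho^a,\qquad l=2,3,4 .
\]
These polynomials are nonzero and have no monomial in common, so they are linearly independent. Hence the $3\times3$ determinant $\det\big(e_l(\rho_i)\big)$ is a nonzero polynomial in $\rho_1,\rho_2,\rho_3$ with integer coefficients. It does not vanish at the algebraically independent numbers
\[
\rho_1=c_1/\bar c_1,\qquad\rho_2=c_1/\bar c_2,\qquad\rho_3=c_2/\bar c_1 .
\]
By Lemma~\ref{lem:cancel}, the three polynomials $E_N(\rho_iz,w)$ lie in $V+J$. This completes the induction.

Multiplying $\C[z,w]=V+J$ by $AB$, we obtain $AB\,\C[z,w]\subset\cH^{12}+\psi\,\C[z,w]$. By (\ref{eq:division}), the right side is all of $\C[z,w]$. Thus $F_{\Delta^{12},\psi}$ is surjective.

Next, if $\C[z,w]=\cH^k+\psi\,\C[z,w]$, then
\[
\C[z,w]=\cH^1+zw\,\C[z,w]=\cH^{k+1}+zw\,\psi\,\C[z,w].
\]
This proves the planar statement for all $k\geq12$.

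Finally let $n\geq3$. Since $\psi$ depends only on $x_1,x_2$, the operator $F_{\Delta^k,\psi}$ is the sum of the planar Fischer operator and of terms which lower the total degree in $x_3,\dots,x_n$. Surjectivity follows by induction on that degree.
\end{proof}

\section{Isotropic elasticity in any dimension}\label{sec:lame}

We return to arbitrary $n\geq2$ and consider the Lam\'e system
\[
P_\kappa=\Delta+\kappa\,\nabla\dv,\qquad\kappa>-1,
\]
acting on vector fields. It is strongly elliptic of order $2$. In three dimensions $\kappa=1/(1-2\nu)$, where $\nu$ is the Poisson ratio. At the excluded value $\kappa=-1$, every gradient is a solution. This is the classical eigenvalue of infinite multiplicity in the Cosserat spectrum, see \cite{Mikhlin}. We take a residue at this point to pass to the biharmonic Dirichlet problem. There, cancellations are excluded by the orthogonality argument of Brelot and Choquet \cite{BC}, in the polyharmonic form used in \cite{R08}.

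\begin{theorem}\label{thm:lame}
Let $\Omega\subset\R^n$ be a bounded domain which is not an ellipsoid. Then $\Omega$ has property (KS) for $P_\kappa$ for at most countably many $\kappa>-1$.
\end{theorem}
\begin{proof}
Suppose that the property holds for uncountably many $\kappa$. Let $\psi$ be as in Lemma~\ref{lem:reduction}, let $d=\deg\psi$, and let $D$ be a bounded component of $\{\psi\neq0\}$. Since $\Omega$ is not an ellipsoid, $d\geq3$.

Fix a real polynomial $g$. For each of our values of $\kappa$, the equation $P_\kappa(\psi q)=\nabla g$ has a real polynomial solution $q$. For some $N$, it therefore has a solution of degree at most $N$ for infinitely many $\kappa$. With $N$ fixed, this is a finite linear system whose coefficients are polynomials in $\kappa$. The ranks of its matrix and its augmented matrix take their generic values outside a finite set, so the system is solvable over the field $\R(\kappa)$.

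Put $\varepsilon=1+\kappa$ and expand a rational solution in a Laurent series,
\[
\psi q=\sum_{j\geq-p}\varepsilon^ju_j,\qquad p\geq1,
\]
where $u_{-p}$ is allowed to be zero. Each $u_j$ is a real polynomial vector field divisible by $\psi$. Since $P_\kappa=P_{-1}+\varepsilon\nabla\dv$, we have
\begin{equation}\label{eq:laurent}
P_{-1}u_j+\nabla\dv u_{j-1}=\delta_{j0}\nabla g,\qquad u_{-p-1}=0.
\end{equation}

If a polynomial $f$ vanishes on $\partial D$, then $\int_D\partial_af=0$ by Fubini's theorem. For real polynomial vector fields $u,v$ divisible by $\psi$ this yields
\begin{align*}
\int_DP_{-1}u\cdot v&=-\sum_{a<b}\int_D(\partial_au^b-\partial_bu^a)(\partial_av^b-\partial_bv^a),\\
\int_D\nabla\dv u\cdot v&=-\int_D\dv u\,\dv v,
\end{align*}
where superscripts denote components. Pairing (\ref{eq:laurent}) for $j=-p$ with $u_{-p}$ shows that $u_{-p}$ is curl-free. If $p\geq2$, pairing the equation for $j=-p+1$ with $u_{-p}$ also gives $\dv u_{-p}=0$. Then $u_{-p}$ is harmonic and vanishes on $\partial D$, so it is zero. We can therefore take $p=1$.

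It follows that $u_{-1}=\nabla\chi$ for a polynomial $\chi$. Take the divergence of (\ref{eq:laurent}) for $j=0$. Since $\dv P_{-1}=0$, we obtain $\Delta^2\chi=\Delta g$. As $\Delta g$ is an arbitrary real polynomial, $\Delta^2$ maps the space
\[
W=\{\chi\in\cP:\ \psi\mid\partial_a\chi\ \mbox{ for all }a\}
\]
onto $\cP$. Each $\chi\in W$ is constant on every irreducible component of the complex zero set of $\psi$. By (\ref{eq:div}), if all these constants vanish then $\psi^2\mid\chi$. Hence $\psi^2\cP$ has finite codimension in $W$, and $\Coker F_{\Delta^2,\psi^2}$ is finite dimensional.

On the other hand, suppose that $\psi_\tp^2f$ is biharmonic and homogeneous of degree $M$. It has the form $H_M+|x|^2H_{M-2}$, with $H_j$ harmonic and homogeneous of degree $j$. On the unit sphere it is therefore orthogonal to all polynomials of degree less than $M-2$. Since $f$ is homogeneous of degree $M-2d<M-2$,
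\[
\int_{S^{n-1}}\psi_\tp^2|f|^2=0,
\]
so $f=0$. As $2d>4$, Lemma~\ref{lem:count} shows that $\Coker F_{\Delta^2,\psi^2}$ is infinite dimensional. This is a contradiction.
\end{proof}

\section{Outlook}\label{sec:outlook}

In the plane, polynomial solvability of the Dirichlet problem characterizes ellipses for every system in the class considered here. The algebraic statement for $\Delta^k$ and real $\psi$ holds for $k\leq2$ and fails for $k\geq12$. We have not decided it for $3\leq k\leq11$. For $k\geq12$, the largest degree of a real planar polynomial $\psi$ with surjective $F_{\Delta^k,\psi}$ lies between $2k+1$ and $4k-2$.

For $n\geq3$, the exceptional set in Theorem~\ref{thm:lame} may depend on the domain, and our proof does not show that it is empty. The assertion that it never contains $\kappa=0$ is the polynomial Khavinson--Shapiro conjecture itself. To apply the method of Section~\ref{sec:main} there, one would need a Noetherian ring of operators which describes the restriction of harmonic polynomials to a hypersurface near infinity. We do not know such a ring.

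\end{document}
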